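\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Reg}{\mathsf{Reg}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\DKL}{D_{\mathrm{KL}}}

\begin{document}

\title{Good--Turing without a Basis: The Optimal Competitive Regret\\ of Quantum State Estimation}
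\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum state is a probability distribution whose outcomes, the eigenvectors, are themselves unknown. We ask how much an estimator must lose, in relative entropy, to an oracle that is told the eigenvalues and tailors both its measurement and its estimate to them. For classical distributions, Han, Niles-Weed, Shen and Wu showed that the corresponding regret is $n^{-2/3}$, up to logarithms of the sample size and the alphabet size. We prove that the same rate governs the quantum problem. A parameter-free empirical Bayes estimator, using exactly $n$ copies, has regret $O(\min\{d/n,n^{-2/3}\}\log^{19}n)$ for every state in every dimension $d$. A lower bound matches this up to logarithmic factors whenever $d\le n^{2/3}$, which determines the optimal dimension-free rate. The proof rests on a rigidity theorem for Schur--Weyl diagrams and a regularity theorem for the oracle, both valid without any assumption on the spectrum.
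\end{abstract}

\tableofcontents

\section{Introduction}

How well can a distribution be learned from a sample that is too small to determine it? Worst-case analysis is discouraging, while experience with the Good--Turing estimator \cite{Goo53} is not. Orlitsky and Suresh \cite{OS15} reconciled the two by changing the benchmark. In the spirit of Robbins \cite{Rob51}, they compared an estimator with an oracle that knows the probabilities but not the symbols to which they belong. A version of Good--Turing comes within $\widetilde O(n^{-1/2})$ of this oracle in Kullback--Leibler (KL) risk, and no estimator is uniformly closer than $\widetilde\Omega(n^{-2/3})$. Han, Niles-Weed, Shen and Wu \cite{HNSW25} closed the gap. On an alphabet of size $k$, under Poisson sampling, their empirical Bayes estimator has regret $O((n^{-2/3}\wedge\frac kn)\log^{14}(nk))$.

Small samples are an even greater obstacle for quantum states. A state in dimension $d$ consists of a probability vector, its spectrum, together with an orthonormal basis. Learning it from $n$ copies is possible in the worst case only when $n$ is of order at least $d^2$, and the best possible guarantee in relative entropy is then $d^2/n$ up to logarithms \cite{HHJ17,OW16,FO24}. Since $d$ grows exponentially with the number of qubits, such guarantees are soon vacuous. The competitive question, however, makes sense for all $n$ and $d$. Can a single procedure do almost as well, on every state, as an oracle that knows the spectrum but not the basis?

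There are reasons for doubt. The oracle may use its knowledge to design the measurement. The spectrum is nearly as hard to learn as the whole state \cite{FOW26}. Moreover, the classical analysis depends on the independence of the symbol counts, whereas their quantum counterparts, the rows of a random Young diagram, repel one another strongly.

We show that the answer is nevertheless yes, and we find the optimal rate. Up to logarithmic factors, the price of not knowing the spectrum is $n^{-2/3}$, exactly as for classical distributions. Our bound holds at every fixed sample size, and even its logarithmic factor is free of the dimension.

\subsection{Preliminaries}

A state $\rho$ is a positive semidefinite $d\times d$ matrix of trace one, where $d\ge2$. We write $\alpha$ for its spectrum. An estimator $\widehat\rho$ is an arbitrary measurement (POVM) on $\rho^{\otimes n}$ whose outcomes are states. Its risk is
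\[
r_n(\rho,\widehat\rho)=\E\tr\big[\rho(\log\rho-\log\widehat\rho)\big].
\]
The oracle risk and the regret are
\[
r_n^\star(\rho)=\inf_{\widetilde\rho}\ \sup_{U\in\mathrm U(d)}r_n(U\rho U^*,\widetilde\rho),
\qquad
\Reg(\widehat\rho)=\sup_\rho\big[r_n(\rho,\widehat\rho)-r_n^\star(\rho)\big].
\]
These are the definitions of \cite{OS15,HNSW25}, with the unitary group in place of the symmetric group.

By Schur--Weyl duality, $\rho^{\otimes n}\cong\bigoplus_\lambda I_{f^\lambda}\otimes\pi_\lambda(\rho)$. The sum is over Young diagrams $\lambda\vdash n$ with at most $d$ rows, $f^\lambda$ counts standard tableaux, and $(\pi_\lambda,V_\lambda)$ is the irreducible representation with highest weight $\lambda$. Let $u_\lambda$ be a unit highest weight vector. Keyl's measurement \cite{Key06} returns a pair $(\lambda,U)$ with density
\[
f^\lambda\dim V_\lambda\,\langle u_\lambda,\pi_\lambda(U^*\rho U)u_\lambda\rangle
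\]
with respect to counting measure and Haar measure. The diagram has law $P_\alpha(\lambda)=f^\lambda s_\lambda(\alpha)$, where $s_\lambda$ is the Schur polynomial. It plays the role of the profile in the classical problem.

We encode $\lambda$ by its \emph{particles} $x_j=\lambda_j-j$, $j\ge1$, where $\lambda_j=0$ for $j>d$. The remaining integers are \emph{holes}. An index $j\le d$ is a \emph{corner} if $x_j+1$ is a hole, that is, if $\lambda+e_j$ is a diagram. The symbols $\lesssim$, $\asymp$, $O(\cdot)$, $C$ and $c$ involve only absolute constants, and $\Delta(y)=\prod_{j<k}(y_j-y_k)$.

\subsection{Likelihood-based estimator}

We first describe what an oracle would do if the spectrum were $\beta$. For a corner $j$, put
\[
D_j=\frac{\dim V_{\lambda+e_j}}{\dim V_\lambda},\qquad
p_j^\beta=\frac{s_{\lambda+e_j}(\beta)}{s_\lambda(\beta)},\qquad
w_j^\beta=\frac{p_j^\beta}{D_j}.
\]
By Pieri's rule, $p^\beta$ is a probability vector on the corners. Define $K_{jk}$, for corners $j$ and $k\in[d]$, by the partial fraction expansion
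\begin{equation}\label{eq:K}
G_k(z):=\frac1{z-x_k}\prod_{l<k}\Big(1+\frac1{z-x_l}\Big)=\sum_j\frac{K_{jk}}{z-x_j}.
\end{equation}
These are squared Clebsch--Gordan coefficients. They satisfy $K_{jk}\ge0$, $\sum_jK_{jk}=1$ and $\sum_kK_{jk}=D_j$. The oracle performs Keyl's measurement and outputs $U\diag(m^\beta)U^*$, where
\begin{equation}\label{eq:m}
m_k^\beta=\sum_jK_{jk}w_j^\beta .
\end{equation}
These facts are proved in Appendix~\ref{app:oracle}.

We choose $\beta$ from the data. For a diagram $\mu$ of any size, let
\[
\cL_\beta(\mu)=e^{-n}\frac{n^{|\mu|}}{|\mu|!}\,f^\mu s_\mu(\beta),
\]
which is the law of the diagram when the number of copies is Poisson with mean $n$. The \emph{neighbors} of $\lambda$ are $\lambda$ itself and the diagrams obtained by moving one particle $x_j$, $j\le d$, to a hole, with both sites in $[-n^2,n^2]$. Define
\[
\mathsf{score}(\beta)=\frac{\cL_\beta(\lambda)}{\max\{\cL_\beta(\mu):\mu\text{ a neighbor of }\lambda\}}.
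\]
Among spectra with positive entries, let $\widehat\alpha$ be one whose score is at least half the supremum. This is a local likelihood criterion in the spirit of Besag's pseudo-likelihood \cite{Bes75}. If $\lambda$ has $q$ corners, our estimator is
\begin{equation}\label{eq:est}
\widehat\rho=U\diag(\widehat m)U^*,\qquad
\widehat m_k=\Big(1-\frac1n\Big)m_k^{\widehat\alpha}+\frac1{nq}\sum_j\frac{K_{jk}}{D_j}.
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n,d\ge2$, the estimator \eqref{eq:est} satisfies
\[
\Reg(\widehat\rho)\le C\Big(n^{-2/3}\wedge\frac dn\Big)\log^{19}n.
\]
\end{theorem}

No measurement or estimator does substantially better.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,n_0>0$ such that, for $n\ge n_0$ and $2\le d\le n^{2/3}$, every estimator $\widetilde\rho$ satisfies
\[
\Reg(\widetilde\rho)\ge c\Big(\frac{n^{-2/3}}{\log^{1/3}n}\wedge\frac dn\Big).
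\]
\end{theorem}

In particular, $\sup_d\inf_{\widetilde\rho}\Reg(\widetilde\rho)$ equals $n^{-2/3}$ up to powers of $\log n$.

\subsection{Discussion}

The regret is far smaller than the worst-case risk. When $d\asymp\sqrt n$, the worst-case risk is bounded away from zero and the spectrum is not consistently estimated by $\lambda/n$. Yet \eqref{eq:est} is within $\widetilde O(n^{-2/3})$ of the oracle on every state. We mention some related work and some limitations.

\begin{itemize}
\item Optimal finite-sample measurements for qubits with an isotropic prior were found in \cite{VLPT99,BBG06}. Keyl's measurement is sample-optimal in the worst case \cite{OW16}, and it has the best large deviation rate among covariant protocols \cite{GMPW26}. The suggestion that it may be an optimal measurement is attributed to Harrow in \cite{PSW25}, where Clebsch--Gordan coefficients are used to remove its bias. We need an exact form of this optimality only to identify the oracle. Our subject is the cost of imitating that oracle, for which we know of no published dimension-free bound.

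\item Theorem~\ref{thm:main} does not contain the classical theorem of \cite{HNSW25}, because the two oracles face different problems. The mechanisms also differ. Here there is no separable oracle to serve as an intermediary.

\item We have not optimized the logarithms. For an individual dimension $d\gg n^{2/3}$, we do not claim that the upper bound is tight. We also make no claim that $\widehat\alpha$ can be computed in polynomial time.
\end{itemize}

\subsection{Proof techniques}

We do not try to show that $\widehat\alpha$ is close to $\alpha$. We show instead that all spectra with a reasonable score give nearly the same rule \eqref{eq:m}. There are three steps.

\paragraph{Rigidity of the diagram.}
For every $\alpha$, with high probability, the logarithmic potential of the particles is within $O(\log n)$ of a deterministic function. That function is built from the subordination map $\omega$ of a free convolution \cite{Bia97}, which also describes the limit shapes in \cite{Bia01}. We need the estimate to hold uniformly, including at edges and cusps. It follows from exact formulas for two moments of the characteristic polynomial.

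\paragraph{Regularity of the oracle.}
The likelihood contains a log-convex factor, a Harish-Chandra--Itzykson--Zuber (HCIZ) integral, and $\log(nw_j^\beta)$ is essentially its logarithmic gradient. A good score pins down sums of this gradient over intervals to within $O(\log n)$. Convexity alone does not turn this into a good enough pointwise bound. At $d\asymp\sqrt n$ it gives errors of order $n^{-1/4}$, and hence regret of order $n^{-1/2}$. The missing information is smoothness. Third divided differences of the gradient are expectations of cyclic products of matrix entries, and their averages are controlled by the operator norm of a principal submatrix. This reduces the error to $n^{-1/3}$ in the bulk.

\paragraph{Summing the local errors.}
The smoothness deteriorates where $\omega'$ is large, and an arbitrary spectrum can create many such places. Their total cost is governed by the integral of $|\omega'|^{4/3}$. We prove a reverse H\"older inequality for $\omega'$ with exactly this exponent, and the rate $n^{-2/3}$ follows.

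\section{Regret analysis: Proof of Theorem~\ref{thm:main}}\label{sec:outline}

\subsection{A general stability bound}

The first step removes the measurement from the problem. Write $\Ent$ for Shannon entropy and $H^2(m,m')=\sum_k(\sqrt{m_k}-\sqrt{m_k'})^2$.

\begin{proposition}\label{prop:oracle}
Draw $\alpha$ from a finitely supported prior, and let $\rho$ be a Haar-random state with spectrum $\alpha$. The least average risk over all estimators is $\E[\Ent(\bar m)-\Ent(\alpha)]$, where $\bar m=\E[m^\alpha\mid\lambda]$. Moreover, for every fixed $\rho$, an estimator of the form $U\diag(\widetilde m(\lambda))U^*$ has excess risk $\E\DKL(m^\alpha\|\widetilde m)$ over $r_n^\star(\rho)$.
\end{proposition}

A diagram $\lambda\vdash n$ has $q\le n+1$ corners, so $m_k^\alpha\le n(n+1)\widehat m_k$ for all $k$. Consequently
\begin{equation}\label{eq:KLH}
\DKL(m^\alpha\|\widehat m)\lesssim H^2(m^\alpha,\widehat m)\log n\lesssim\Big(H^2(m^\alpha,m^{\widehat\alpha})+\frac1n\Big)\log n,
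\end{equation}
where we used $t\log t-t+1\lesssim(1+\log_+t)(\sqrt t-1)^2$. We may therefore assume that $n$ exceeds a large absolute constant. By continuity of the excess risk, we may also assume that the entries of $\alpha$ are positive and distinct.

Let $\theta=n\alpha$, and let $\HH$ be the upper half-plane. Put
\[
Z(t)=t+\sum_{a=1}^d\frac{\theta_a}{t-\theta_a},\qquad
S(t)=\sum_{a=1}^d\frac{\theta_a}{|t-\theta_a|^2},\qquad\text{so that}\quad
\im Z(t)=(1-S(t))\im t .
\]
The function $Z$ maps $\{t\in\HH:S(t)<1\}$ conformally onto $\HH$ \cite{Bia97}. Let $\omega$ be its inverse. Define
\[
\mathcal A_z(t)=t-z\log t+\sum_a\log\Big(1-\frac{\theta_a}t\Big),\qquad g(z)=\mathcal A_z(\omega(z)).
\]
Then $t\mathcal A_z'(t)=Z(t)-z$, and hence $g'=-\log\omega$. The empirical counterpart of $e^g$ is the entire function
\[
\cE(z)=\frac{\prod_{j\le d}(z-x_j)}{\Gamma(z+d+1)},
\]
whose zeros are exactly the particles. For a large absolute constant $C_0$, call $\lambda\vdash n$ \emph{rigid} if
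\begin{equation}\label{eq:rigid}
\Big|\log|\cE(z)|-\re g(z)+\tfrac12\log|z|\Big|\le C_0\log n\qquad\text{whenever }\im z\ge\tfrac12 .
\end{equation}
Call a spectrum $\beta$ with positive entries \emph{plausible} if $\mathsf{score}(\beta)\ge n^{-11}$.

\begin{proposition}\label{prop:typical}
With probability at least $1-n^{-2}$ under $P_\alpha$, the diagram is rigid and $\mathsf{score}(\alpha)\ge n^{-10}$.
\end{proposition}

The core of the paper is the following deterministic statement.

\begin{theorem}\label{thm:stable}
If $\lambda$ is rigid, then any two plausible spectra $\beta,\beta'$ satisfy
\[
H^2(m^\beta,m^{\beta'})\lesssim\Big(n^{-2/3}\wedge\frac dn\Big)\log^{18}n .
\]
\end{theorem}

On the event in Proposition~\ref{prop:typical}, both $\alpha$ and $\widehat\alpha$ are plausible. Off this event, the divergence in \eqref{eq:KLH} is $O(\log n)$. Theorem~\ref{thm:main} thus follows from Proposition~\ref{prop:oracle}, \eqref{eq:KLH} and Theorem~\ref{thm:stable}. We prove Proposition~\ref{prop:typical} in Section~\ref{sec:rigid} and Theorem~\ref{thm:stable} in Sections~\ref{sec:local} and~\ref{sec:sum}.

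\subsection{Auxiliary results}

\paragraph{The HCIZ representation.}
With $h_j=x_j+d$, the classical product and determinant formulas read
\begin{equation}\label{eq:classical}
\frac{f^\lambda}{|\lambda|!}=\frac{\Delta(h)}{\prod_jh_j!},\qquad
\dim V_\lambda=\frac{\Delta(h)}{\prod_{k<d}k!},\qquad
s_\lambda(\theta)=\frac{\det[\theta_a^{h_j}]}{\Delta(\theta)} .
\end{equation}
If $\beta$ has positive entries, the HCIZ formula therefore gives
\[
\frac{s_\lambda(n\beta)}{\dim V_\lambda}=\Phi(x):=\int e^{\tr(\diag(x)X)}\mu_\beta(dX),\qquad x=(x_1,\dots,x_d).
\]
Here $\mu_\beta$ is a positive multiple, independent of $\lambda$, of the uniform measure on the unitary orbit of $\diag(\log(n\beta))$. The function $\log\Phi$ is symmetric and convex on $\mathbb R^d$, and hence Schur-convex. Define the convex function
\[
\psi_j(t)=\log\frac{\Phi(x_1,\dots,x_{j-1},t,x_{j+1},\dots,x_d)}{\Phi(x)},\qquad\text{and let}\quad\xi_j=\psi_j'(x_j).
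\]
Then $\psi_j(x_j)=0$ and $\log(nw_j^\beta)=\psi_j(x_j+1)$. By Schur-convexity, both $\xi_j$ and $w_j^\beta$ are nonincreasing in $j$.

\paragraph{The subordination map.}
From now on, $v(z)=\im\omega(z)$. We omit the argument when it is clear.

\begin{lemma}\label{lem:omega}
Let $z=x+\ii\eta\in\HH$.
\begin{enumerate}
\item[(a)] We have $S(\omega)=1-\eta/v$, $|\omega-z|\le\sqrt n$, $\re\omega'\ge\frac12$, $|\omega'|\le v/\eta$ and $|\omega'|\lesssim1+n/v^2$. In particular, $v$ increases and $v/\eta$ decreases with $\eta$.
\item[(b)] Each of $v$, $|\omega|$, $|\omega'|$ and $\re\omega'$ changes by a bounded factor when $z$ moves a bounded hyperbolic distance.
\item[(c)] With $\phi=\arg\omega'$, there is $\zeta\in\C$ with $|\zeta|\le1$ such that
\[
\frac{\omega''}{\omega'}=\frac{|\omega'|}v\big(\ii e^{\ii\phi}+2\zeta\cos\phi\big).
\]
\item[(d)] With $L=v/|\omega'|$, each of $v$, $|\omega|$ and $|\omega'|$ changes by a bounded factor on $\{z'\in\HH:|z'-z|\le L(z)/8\}$.
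\end{enumerate}
\end{lemma}

\begin{proof}
Write $y_a=\omega-\theta_a$ and $\sigma=\sum_a\theta_a|y_a|^{-4}$, and evaluate $S$, $Z'$ and $Z''$ at $\omega$. Cauchy--Schwarz gives $|\omega-z|\le\sqrt{nS}$ and $\sigma\ge S^2/n$. Also
\[
|Z'-1|\le S<1,\qquad\re Z'=1-S+2v^2\sigma .
\]
Since $\omega'=1/Z'$, these facts and the Schwarz--Pick lemma prove (a). Part (b) is the Schwarz--Pick lemma for the self-maps $\omega$ and $\ii\omega'$ of $\HH$. Next, $y_a-\bar y_a=2\ii v$ gives
\[
\ii vZ''-Z'=-(1-S)-\sum_a\theta_a\frac{(y_a-\bar y_a)^2}{y_a^3\bar y_a}.
\]
The right side has modulus at most $1-S+4v^2\sigma\le2\re Z'$. Substituting into $\omega''/\omega'=-Z''\omega'^2$ proves (c). Thus the gradients of $\log v$, $\log|\omega|$ and $\log|\omega'|$ have norms at most $1/L$, $1/L$ and $3/L$. It follows that $L$ is $4$-Lipschitz, and (d) follows.
\end{proof}

We will also use Harnack's inequality in the following form. If $f$ is positive and harmonic on $\HH$, then $\eta f(x+\ii\eta)$ is nondecreasing in $\eta$.

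\section{Rigidity of the diagram: Proof of Proposition~\ref{prop:typical}}\label{sec:rigid}

For $\lambda\vdash n$ we have $P_\alpha(\lambda)\le3\sqrt n\,\cL_\alpha(\lambda)$. Each diagram is a neighbor of $O(n^4)$ others, so
\[
P_\alpha\big(\mathsf{score}(\alpha)<n^{-10}\big)\le3\sqrt n\sum_{\lambda\vdash n}\ \sum_{\mu\text{ neighbor of }\lambda}n^{-10}\cL_\alpha(\mu)=O(n^{-5}).
\]
It remains to prove rigidity. In Steps I and II, expectations are taken under $\cL_\alpha$.

\paragraph{Step I: two exact moments.}
The formulas in this step are discrete versions of standard ones for biorthogonal ensembles; see \cite{DF08}. For a function $f$ on $\mathbb Z_+$, let $\widehat f(y)=\sum_{h\ge0}e^{-y}y^hf(h)/h!$. By \eqref{eq:classical} and the Cauchy--Binet formula,
\begin{equation}\label{eq:transfer}
\E\,\frac{\det[f_k(h_j)]_{j,k\le d}}{\Delta(h)}=\frac{\det[\widehat f_k(\theta_j)]_{j,k\le d}}{\Delta(\theta)} .
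\end{equation}
The falling factorial $h^{\downarrow k}$ has transform $y^k$. Let $\cH$ be a Hankel contour around $(-\infty,0]$, so that $1/\Gamma(s)=\frac1{2\pi\ii}\int_\cH e^tt^{-s}dt$. For nonreal $\zeta$,
\begin{equation}\label{eq:hankel}
\zeta^{\downarrow k}=\frac{\Gamma(\zeta+1)}{2\pi\ii}\int_\cH e^tt^{k-\zeta-1}dt,
\qquad
\widehat{\Big(\frac1{\zeta-\cdot}\Big)}(y)=-\frac{\Gamma(-\zeta)}{2\pi\ii}\int_{-\cH}\frac{e^{-t}(-t)^\zeta}{t-y}\,dt ,
\end{equation}
where $-\cH$ encloses $y$. To check the second identity, note that both sides are entire in $y$ with $k$th Taylor coefficient $1/\zeta^{\downarrow(k+1)}$.

Take $\zeta_1=z+d$ and $\zeta_2=\bar z+d$. The $(d+2)$-point Vandermonde determinant in the falling factorial basis, at the points $(\zeta_1,\zeta_2,h)$, equals $(\zeta_1-\zeta_2)\Delta(h)\prod_j|z-x_j|^2$. Expand it along the rows of $\zeta_1$ and $\zeta_2$, and apply \eqref{eq:transfer} and \eqref{eq:hankel}. With $Y(t)=\prod_a(1-\theta_a/t)$, we obtain
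\begin{equation}\label{eq:pos}
|z-\bar z|\,\E|\cE(z)|^2=\frac1{4\pi^2}\bigg|\int_\cH\int_\cH(t_1-t_2)\frac{e^{t_1}Y(t_1)}{t_1^{z+1}}\,\frac{e^{t_2}Y(t_2)}{t_2^{\bar z+1}}\,dt_1dt_2\bigg| .
\end{equation}
Next take $f_1,\dots,f_d$ to be $1/(\zeta_1-h)$, $1/(\zeta_2-h)$ and $h^{\downarrow k}$ for $k<d-2$. Their Cauchy--Vandermonde determinant is $\pm(\zeta_1-\zeta_2)\Delta(h)\prod_j|z-x_j|^{-2}$. After \eqref{eq:transfer} and \eqref{eq:hankel}, the same determinant appears in the variables $(t_1,t_2,\theta)$. The reflection formula for $\Gamma$ then gives
\begin{equation}\label{eq:neg}
|z-\bar z|\,\E|\cE(z)|^{-2}=\frac1{4|\sin\pi z|^2}\bigg|\int_{-\cH}\int_{-\cH}(t_1-t_2)\frac{(-t_1)^z}{e^{t_1}Y(t_1)}\,\frac{(-t_2)^{\bar z}}{e^{t_2}Y(t_2)}\,dt_1dt_2\bigg| .
\end{equation}

\paragraph{Step II: choosing the contours.}
Fix $z=x+\frac\ii2$ with $|x|\le n^2$, and put $\cB=\re\mathcal A_z$. The curve $\gamma(y)=\omega(y+\frac\ii2)$ is a graph over the real axis. The region on and above it is $\{S(t)+1/(2\im t)\le1\}$. On a semicircle centered at $0$, the function $S(t)+1/(2\im t)$ is strictly convex in $\re t$. Hence $|\gamma|$ takes each value at most twice, so it decreases up to some $y_0$ and increases afterwards. From $t\mathcal A_z'(t)=Z(t)-z$ we get
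\[
\frac d{dy}\cB(\gamma(y))=(y-x)\frac d{dy}\log|\gamma(y)|,\qquad
\frac{\partial}{\partial\varphi}\cB(re^{\ii\varphi})=\frac12-\im Z(re^{\ii\varphi}).
\]
The second derivative here is positive below $\gamma$ and negative above it. Let $x'$ be the other point with $|\gamma(x')|=|\gamma(x)|$, taking $x'=x$ if $x=y_0$. Consider two paths.
\begin{itemize}
\item Follow $\gamma$ from $-\infty$ to $\gamma(y_1)$, and then a circle centered at $0$ clockwise to the positive axis. Here $y_1=x'$ if $x\ge y_0$, and $y_1=y_0$ otherwise.
\item Start on the negative axis, follow a circle centered at $0$ clockwise to $\gamma(y_2)$, and then follow $\gamma$ to $+\infty$. Here $y_2=y_0$ if $x\ge y_0$, and $y_2=x'$ otherwise.
\end{itemize}
Both paths pass through $\omega(z)$. By the two derivative formulas, $\cB$ is largest at $\omega(z)$ on the first path, and smallest at $\omega(z)$ on the second. Together with their reflections, the paths serve as $\cH$ and $-\cH$.

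Replacing $t$ by $\bar t$, $z$ by $\bar z$, or $t^z$ by $(-t)^z$ changes the moduli of the factors in \eqref{eq:pos} and \eqref{eq:neg} by a bounded ratio. By Lemma~\ref{lem:omega}(a), the arcs and the part of $\gamma$ with $|y|\le n^3$ have polynomial length in $n$. For $|y|\ge n^3$ we have $\frac d{dy}\cB(\gamma(y))\ge\frac12$, so the integrands decay exponentially there. We conclude that
\begin{equation}\label{eq:moments}
\E|\cE(z)|^{\pm2}\le n^Ce^{\pm2\re g(z)} .
\end{equation}

\paragraph{Step III: from a grid to the half-plane.}
Apply Markov's inequality to \eqref{eq:moments} at the integers $|x|\le n^2$, and pass from $\cL_\alpha$ to $P_\alpha$. With probability $1-O(n^{-5})$, the left side of \eqref{eq:rigid} is $O(\log n)$ at all these points $x+\frac\ii2$. For $\lambda\vdash n$ we have
\[
\cE(z)\Gamma(z+1)=\prod_{j\le n}\Big(1-\frac{\lambda_j}{z+j}\Big).
\]
Thus $\log|\cE|$, like $\re g$, is $O(\log n)$-Lipschitz on the segment $[-n^2,n^2]+\frac\ii2$, and the bound extends to that segment. If $|z|\ge n^2$ and $\im z\ge\frac12$, the product above is $e^{O(1)}$ and $g(z)=z-z\log z+O(1)$. Stirling's formula shows that the left side of \eqref{eq:rigid} is then $O(1)$. The maximum principle completes the proof. \qed

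\section{Proof of Theorem~\ref{thm:stable} (Part 1)}\label{sec:local}

Throughout this section and the next, $\lambda$ is rigid and $\beta,\beta'$ are plausible. We write $w,p,m$ for the vectors associated with $\beta$, and $w',p',m'$ for those associated with $\beta'$. Let $b_0\ge-(n\wedge d)$ be the smallest hole, and define
\[
F(t)=-\log\Gamma(t+d+1)-2\re g(t+\ii),\qquad t\ge-d .
\]

\subsection{Consequences of rigidity and plausibility}

\begin{lemma}\label{lem:conseq}
\begin{enumerate}
\item[(a)] If $\im z\ge1$, then $|\cE'(z)/\cE(z)+\log\omega(z)|\lesssim\log n/\im z$.
\item[(b)] An interval $I\subset[-n^2,n^2]$ contains $\frac1\pi\int_I\arg\omega(t+\ii)\,dt+O(\log^2n)$ particles.
\item[(c)] If $j\le d$, $x_j\ge b_0-1$ and $b_0\le t\le n^2$, then
\begin{equation}\label{eq:fekete}
\psi_j(t)\le F(t)-F(x_j)+C\log n .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the gradient estimate for the harmonic function in \eqref{eq:rigid}. For (b), integrate (a) over the other three sides of the square with base $I+\ii$. This shows that $\int_I(\cE'/\cE+\log\omega)(t+\ii)\,dt=O(\log^2n)$. On the other hand,
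\[
-\im\frac{\cE'}\cE(t+\ii)=\sum_{l\ge1}\frac1{1+(t-x_l)^2}.
\]
The integral of this sum over $I$ is $\pi$ times the number of particles in $I$, up to $O(\log n)$.

For (c), let $\mu$ be obtained by moving the particle $a=x_j$ to a hole $b\le n^2$. By \eqref{eq:classical},
\[
n^{11}\ge\frac{\cL_\beta(\mu)}{\cL_\beta(\lambda)}=e^{\psi_j(b)}\,\frac{\Gamma(b+d+1)\,\cE(b)^2}{\Gamma(a+d+1)\,\cE'(a)^2(b-a)^2}.
\]
We have $|\cE(t+\ii)|^2=\cE(t)^2\prod_{l\ge1}(1+(t-x_l)^{-2})$, and the particles are distinct integers. Hence $|\cE'(a)|\le|\cE(a+\ii)|$ and $|\cE(b+\ii)|\lesssim|\cE(b)|$. Therefore \eqref{eq:fekete} holds at $t=b$ with $F$ replaced by
\[
F_\lambda(t)=-\log\Gamma(t+d+1)-2\log|\cE(t+\ii)|,
\]
and rigidity gives $F_\lambda=F+O(\log n)$.

Now let $b<b'$ be consecutive holes, and let $z=t+\ii$ with $t\in[b,b']$. Then
\[
\frac{d^2}{dt^2}\log\bigg|\frac{\cE(z)(z-b)(z-b')}{\sin\pi z}\bigg|=\sum_{\text{holes }b''\ne b,b'}\re\frac1{(z-b'')^2}\ge0,
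\]
because $|t-b''|\ge1$ in every term. So on $[b,b']$, the function $F_\lambda$ is within $O(\log n)$ of a concave function. Since $\psi_j$ is convex, the bound at the endpoints extends to the whole interval.
\end{proof}

\subsection{Regularity of the oracle}

Let $X$ be a random Hermitian matrix with law proportional to $e^{\tr(\diag(x)X)}\mu_\beta(dX)$. Then $\E X_{jj}=\xi_j$ and $\E e^{tX_{jj}}=e^{\psi_j(x_j+t)}$. We write $\xi[x_j,x_k,x_l,x_m]$ for the third divided difference of the map $x_j\mapsto\xi_j$. Part (a) below is a simple instance of the known formulas for HCIZ correlation functions \cite{EP06}.

\begin{lemma}\label{lem:cycle}
\begin{enumerate}
\item[(a)] For distinct indices, $\E[X_{jk}X_{kl}X_{lm}X_{mj}]=\xi[x_j,x_k,x_l,x_m]$.
\item[(b)] Let $J\subset[d]$, and let $j_+,j_-\in J$ index its largest and smallest particles. Suppose that $\tau>0$, $A\ge0$ and $\xi_0\in\mathbb R$ satisfy $\psi_{j_\pm}(x_{j_\pm}\pm\tau)\le\pm\xi_0\tau+A$. Then the principal submatrix $X_J$ satisfies, in operator norm,
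\[
\E\|X_J-\xi_0I\|^4\lesssim\Big(\frac{A+|J|}\tau\Big)^4 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $\mu_\beta$ is invariant under conjugation. So the derivative of $f(X)e^{\tr(\diag(x)X)}$ in the direction $[e_{ab},X]$ integrates to zero, where $e_{ab}$ is a matrix unit. Take $f=X_{ak_1}X_{k_1k_2}\cdots X_{k_rb}$ with distinct indices and $r\ge0$. Writing $\mathsf c(\cdot)$ for the expectation of a cyclic product, we get
\[
(x_a-x_b)\,\mathsf c(a,k_1,\dots,k_r,b)=\mathsf c(a,k_1,\dots,k_r)-\mathsf c(b,k_1,\dots,k_r).
\]
This is the recursion for divided differences, and $\mathsf c(a)=\xi_a$. Part (a) follows.

For (b), let $u$ be a unit vector supported on $J$. Ky Fan's inequality, applied to the block $J$, shows that the spectrum of $\diag(x)\pm\tau uu^*$ is majorized by $x\pm\tau e_{j_\pm}$. By the Schur-convexity of $\Phi$,
\[
\E e^{\pm\tau(u^*Xu-\xi_0)}\le e^{\psi_{j_\pm}(x_{j_\pm}\pm\tau)\mp\xi_0\tau}\le e^A .
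\]
The unit sphere of $\C^J$ has a $\frac14$-net with at most $81^{|J|}$ points. Hence $\E e^{\tau\|X_J-\xi_0I\|/2}\le2\cdot81^{|J|}e^A$, which implies (b).
\end{proof}

\subsection{The local comparison}

Put $B=\log^5n$. For a corner $j$ at position $a=x_j$, let $\ell=\ell(a)$ be the smallest number $\ell\ge1$ such that
\begin{equation}\label{eq:scale}
N:=\frac{\ell v}{|\omega|}\ge B\qquad\text{and}\qquad\ell^3|\omega'|^2\ge v|\omega|\qquad\text{at }z=a+\ii\ell .
\end{equation}
Both conditions hold at height $2n$, so $B\le N\le\ell\le2n$. By continuity, at least one of the two is an equality. We call $j$ an \emph{edge corner} if $a-\ell<b_0$.

\begin{proposition}\label{prop:local}
Let $j$ be a corner, and evaluate $\omega$ at $a+\ii\ell$ as above.
\begin{enumerate}
\item[(a)] We have $(a+d+1)w_j\lesssim|\omega|^2/n$, and
\[
\sum_{k:\,|x_k-a|\le2\ell}\frac{D_k}{x_k+d+1}\lesssim\frac N{|\omega|},
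\]
where the sum is over corners.
\item[(b)] If $j$ is not an edge corner, then $|\log(w_j/w_j')|\lesssim\log^6n/\ell$.
\item[(c)] If $j$ is an edge corner, then $N=B$, and $\sum_{l\ge j}K_{lk}\lesssim B/|\omega|$ for every $k\in[d]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Unless stated otherwise, $\omega$, $v$ and $\omega'$ are evaluated at $z=a+\ii\ell$.

\paragraph{Step I: proof of (a).}
Let $\varphi$ be whichever of the positive harmonic functions $\arg\omega(\cdot)$ and $\pi-\arg\omega(\cdot)$ is at most $\pi/2$ at $z$. Then $\varphi(z)\asymp N/\ell$. By Harnack's inequality,
\[
\varphi(a+t+\ii\eta)\lesssim1\wedge\frac N\eta\qquad\text{for }|t|\le\ell\text{ and }1\le\eta\le\ell .
\]
Now $\partial_\eta\re g=\arg\omega$, and at height $\ell$ we have $|g''|=|\omega'/\omega|\lesssim N/\ell^2$. Integrating upward, across and back down, we find that for $|t|\le\ell$,
\begin{equation}\label{eq:affine}
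\re g(a+t+\ii)-\re g(a+\ii)=-t\log|\omega|+O\big(N\log(e\ell/N)\big).
\end{equation}
The error is $O(\ell)$. By the convexity of $\psi_j$ and $\log\Gamma$, and by \eqref{eq:fekete},
\[
\log(nw_j)\le\frac{\psi_j(a+\ell)}\ell\le2\log|\omega|-\log(a+d+1)+O(1).
\]
This is the first claim.

For the second, consider
\[
G(z)=\frac{\cE(z+1)}{\cE(z)}=\frac1{z+d+1}\prod_{l\le d}\Big(1+\frac1{z-x_l}\Big).
\]
It is the Stieltjes transform of a probability measure, Kerov's transition measure \cite{Ker93}. This measure gives mass $D_k/(x_k+d+1)$ to each corner $x_k$. Lemma~\ref{lem:conseq}(a) shows that $G(z)=\omega^{-1}e^{O(\log n/\ell)}$, so
\begin{equation}\label{eq:G}
|G(z)|\lesssim\frac1{|\omega|},\qquad|\im G(z)|\lesssim\frac N{\ell|\omega|}.
\end{equation}
A positive measure with Stieltjes transform $G$ gives mass at most $5\ell|\im G(z)|$ to $[a-2\ell,a+2\ell]$. This proves (a).

\paragraph{Step II: proof of (b) when $N=B$.}
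Since $a-\ell\ge b_0$, convexity and \eqref{eq:fekete} give
\[
\frac{F(a)-F(a-\ell)-C\log n}\ell\le\log(nw_j)\le\frac{F(a+\ell)-F(a)+C\log n}\ell .
\]
The same holds for $w_j'$. By \eqref{eq:affine} and the concavity of $-\log\Gamma$, the upper bound exceeds the lower one by $O(B\log n/\ell)$.

\paragraph{Step III: proof of (b) when $N>B$.}
Now the second condition in \eqref{eq:scale} is an equality, which means that $L=v/|\omega'|=\ell\sqrt N$. Set
\[
\kappa=\frac{\sqrt N}{\ell^2},\qquad s=\frac{C_1\ell\log^2n}N,
\]
where $C_1$ is a large absolute constant. For $|t-a|\le L/16$, Lemma~\ref{lem:omega}(d) gives $|\omega'/\omega|\lesssim\kappa$ at $t+\ii$. It also shows that $\arg\omega$ and $\pi-\arg\omega$ are both $\gtrsim N/\ell$ there. By Lemma~\ref{lem:conseq}(b), every subinterval of $[a-L/16,a+L/16]$ of length $s$ contains both a particle and a hole. In particular $b_0\le a-L/32<a-\ell$, so $j$ is not an edge corner. On $[a-L/32,a+L/32]$, the bound \eqref{eq:fekete} applies and $F''\le C\kappa$.

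Put
\[
M=\lfloor\ell/s\rfloor\asymp\frac N{\log^2n},\qquad\tau=\sqrt{M/\kappa},\qquad R=\frac M\tau,\qquad\xi_0=F'(a).
\]
For large $n$ we have $M\ge\log n$, $\tau\ge\ell$, $\tau+6\ell\le L/32$ and $sR\le1$. By \eqref{eq:fekete}, every particle $x_k\in[a,a+6\ell]$ satisfies
\begin{equation}\label{eq:tau}
\psi_k(x_k+\tau)\le\xi_0\tau+CM,\qquad\text{and also}\qquad\psi_j(a-\tau)\le-\xi_0\tau+CM .
\end{equation}
By convexity and the monotonicity of $\xi_k$, it follows that $|\xi_k-\xi_0|\lesssim R$ for all these particles.

For $r=1,2,3$, take $M$ consecutive half-open intervals of length $s$, starting at $a+(2r-1)\ell$, and select one particle in each. Let $J_r$ be the set of selected indices, and let $J=\{j\}\cup J_1\cup J_2\cup J_3$. Particles from different parts of $J$ are at distance between $\ell$ and $6\ell$. By Lemma~\ref{lem:cycle} and \eqref{eq:tau},
\begin{equation}\label{eq:third}
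\bigg|\sum_{k\in J_1,\,l\in J_2,\,m\in J_3}\xi[a,x_k,x_l,x_m]\bigg|
=\big|\E\,X_{jJ_1}X_{J_1J_2}X_{J_2J_3}X_{J_3j}\big|\le\E\|X_J-\xi_0I\|^4\lesssim R^4 .
\end{equation}

We next control partial sums. Let $\xi(t)$ be the step function equal to $\xi_k$ on $[x_k,x_{k-1})$, and let $x_k<x_l$ be particles in $[a,a+6\ell]$. Replacing $x_k$ by $x_l$ gives the same multiset as moving every particle of $[x_k,x_l)$ up to the next particle. The tangent plane inequality for $\log\Phi$ therefore gives $\psi_k(x_l)\ge\int_{x_k}^{x_l}\xi$. Moving particles down in the same way gives $\psi_l(x_k)\ge-\int_{x_k}^{x_l}\xi-CsR$, since gaps are $O(s)$ and $\xi$ is monotone with oscillation $O(R)$. Together with \eqref{eq:fekete}, this yields
\[
\int_{x_k}^{x_l}\xi(t)\,dt=F(x_l)-F(x_k)+O(\log n).
\]
Everything so far holds equally for $\beta'$, with the same $F$, $\xi_0$ and $J$. Let $\delta_k=\xi_k-\xi_k'$. Riemann sums of mesh $s$ for $\xi-\xi_0$ and $\xi'-\xi_0$ have error $O(sR)=O(1)$. Hence, ordering $J_r$ by position,
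\begin{equation}\label{eq:partial}
\Big|\sum_{k\in J'}\delta_k\Big|\lesssim\frac{\log n}s\qquad\text{for every initial segment }J'\text{ of }J_r .
\end{equation}

By \eqref{eq:third}, the average of $\delta[a,x_k,x_l,x_m]$ over $J_1\times J_2\times J_3$ is $O(R^4/M^3)$. Expand the divided difference into its four terms. The coefficient of $\delta_j$ has constant sign and modulus $\asymp\ell^{-3}$. For fixed $l$ and $m$, the terms involving $\delta_k$ contribute
\[
\frac1M\sum_{k\in J_1}\frac{\delta_k}{(x_k-a)(x_k-x_l)(x_k-x_m)}=O\Big(\frac{\log n}{Ms\,\ell^3}\Big)=O\Big(\frac{\log n}{\ell^4}\Big),
\]
by \eqref{eq:partial} and summation by parts. The terms involving $\delta_l$ and $\delta_m$ are bounded in the same way. Therefore
\[
|\delta_j|\lesssim\frac{\ell^3R^4}{M^3}+\frac{\log n}\ell=\frac N{M\ell}+\frac{\log n}\ell\lesssim\frac{\log^2n}\ell .
\]

It remains to pass from $\xi_j$ to $\log(nw_j)=\log\E e^{X_{jj}}$. Since $\kappa\ell\le1$, \eqref{eq:fekete} gives $\E e^{\pm\sqrt\ell(X_{jj}-\xi_0)}\le n^C$. Thus $X_{jj}-\xi_0$ has subexponential norm $O(\log n/\sqrt\ell)=o(1)$, and so
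\[
0\le\log(nw_j)-\xi_j\lesssim\frac{\log^2n}\ell .
\]
The same bound holds for $\beta'$, and (b) follows.

\paragraph{Step IV: proof of (c).}
Step III shows that $N=B$. We claim that there are $O(B)$ holes below $a$. All of them lie in $[a-\ell,a]$. With $\varphi$ as in Step I, the Poisson formula gives
\[
\int_{a-2\ell}^a\varphi(t+\ii)\,dt\lesssim\ell\,\varphi(a+\ii(\ell+1))\lesssim B .
\]
If $\varphi=\pi-\arg\omega$, the claim follows from Lemma~\ref{lem:conseq}(b). If $\varphi=\arg\omega$, the same lemma shows that $[a-2\ell,a-\ell]$ contains $O(B)$ particles. This interval has no holes, so $\ell\lesssim B$, and the claim follows again.

For $k<j$ the sum in (c) is zero. For $k\ge j$, a telescoping product in \eqref{eq:K} gives
\[
G_k(z)=G(z)\prod_{\text{holes }b<x_k}\Big(1+\frac1{z-b}\Big)=G(z)\big(1+O(B/\ell)\big).
\]
By \eqref{eq:G}, $|\im G_k(z)|\lesssim B/(\ell|\omega|)$. The corners $l\ge j$ lie in $[a-2\ell,a]$, so (c) follows as in Step I.
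\end{proof}

\section{Proof of Theorem~\ref{thm:stable} (Part 2)}\label{sec:sum}

\subsection{The main inequality}

Since $\re\omega'>0$, classical estimates control $|\omega'|^p$ on horizontal lines for $p<1$. The constraint in Lemma~\ref{lem:omega}(c) allows us to go beyond $p=1$.

\begin{lemma}\label{lem:holder}
For every $x_0\in\mathbb R$ and $0<\ell\le\eta$,
\[
\int_{x_0-\eta}^{x_0+\eta}|\omega'(x+\ii\ell)|^{4/3}\,dx\lesssim\eta\Big(\frac{v(x_0+\ii\eta)}\eta\Big)^{4/3}.
\]
\end{lemma}

\begin{proof}
On the line $\im z=\ell$, write $\omega'=re^{\ii\phi}$ with $|\phi|<\pi/2$. Put $t=\cos\phi$ and $\Psi=vr^{1/3}\sin\phi$. We have $\partial_xv=r\sin\phi$. By Lemma~\ref{lem:omega}(c),
\[
\partial_x\log r=\frac rv(-\sin\phi+2t\re\zeta),\qquad\partial_x\phi=\frac rv(t+2t\im\zeta).
\]
Using $|\zeta|\le1$ and then $\sqrt{1+8t^2}\le1+2t$, we obtain
\[
r^{-4/3}\partial_x\Psi\ge\frac23\sin^2\phi+t^2-2t\sqrt{t^2+\tfrac19\sin^2\phi}\ge\frac23-\frac23t-t^2 .
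\]
Next, $\cos\frac\phi3\ge\frac{2+t}3$ by concavity, and $\sin\phi\sin\frac\phi3=\sin^2\phi/(1+2\cos\frac{2\phi}3)\le\frac{1-t^2}2$. Hence $\cos\frac{4\phi}3\ge-\frac12+\frac23t+\frac56t^2$. Combining the two bounds gives
\begin{equation}\label{eq:lyap}
\re\big(\omega'^{4/3}\big)+\frac9{10}\partial_x\Psi\ge\Big(\frac1{10}+\frac{t-t^2}{15}\Big)r^{4/3}\ge\frac{r^{4/3}}{10}.
\end{equation}

Let $y=v(x_0+\ii\eta)/\eta$ and $\varrho(x)=|x-x_0+\ii\eta|$. We integrate \eqref{eq:lyap} against the Poisson kernel $P=\eta/(\pi\varrho^2)$. The function $\omega'$ is bounded on $\{\im z\ge\ell\}$, and $|\omega'(x_0+\ii(\ell+\eta))|\le y$. The Poisson formula therefore gives
\[
\int P\,\re\big(\omega'^{4/3}\big)\le y^{4/3},\qquad\int Pr^{1/3}\le2\int P\,\re\big(\omega'^{1/3}\big)\le2y^{1/3}.
\]
By Lemma~\ref{lem:omega}(a,b), $v(x+\ii\ell)\le v(x+\ii\varrho)\lesssim v(x_0+\ii\varrho)\le y\varrho$. Since $|P'|\le2P/\varrho$,
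\[
\int P\,\partial_x\Psi=-\int P'\Psi\lesssim y\int Pr^{1/3}\lesssim y^{4/3}.
\]
Thus $\int Pr^{4/3}\lesssim y^{4/3}$, which proves the lemma.
\end{proof}

\subsection{Summing over the corners}

Fix a power of two $\ell\le2n$, and partition $\mathbb R$ into intervals of length $\ell$. From each interval that contains a corner position $a$ with $\ell\le\ell(a)<2\ell$, select one such position. Let $\mathcal S_\ell$ be the set of selected positions.

\begin{lemma}\label{lem:count}
We have $\displaystyle\sum_{a\in\mathcal S_\ell}\frac{v(a+\ii\ell)}\ell\lesssim(n^{1/3}\wedge d)\log^5n$.
\end{lemma}

\begin{proof}
Let $I_a$ be the interval containing $a$. By \eqref{eq:scale} and Lemma~\ref{lem:omega}(b), at $a+\ii\ell$ we have
\begin{equation}\label{eq:cost}
|\omega|\lesssim\ell v,\qquad\frac v\ell\lesssim\frac{v^{1/3}}{|\omega|^{2/3}}\int_{I_a}|\omega'(x+\ii\ell)|^{4/3}dx .
\end{equation}
Group the points according to the power of two $\Theta$ with $\Theta\le|\omega(a+\ii\ell)|<2\Theta$. There are $O(\log n)$ groups. Since $\re\omega'\ge\frac12$, each group lies in an interval of length $8\Theta$. Fix one group.

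\paragraph{Case I: $v(a+\ii\ell)\le2\ell$.}
Each term is at most $2$, so it suffices to count the points. There are at most $d$ of them. There are also at most $O(1+\Theta/\ell)$, which is $O(\sqrt\Theta)$ by \eqref{eq:cost}. This suffices if $\Theta\le n^{2/3}$ or $\ell\ge\Theta/4$. Otherwise $|\omega-z|\le\sqrt n$ forces $|a|\ge\Theta/2$. Such corners correspond to distinct rows or columns of $\lambda$ of length $\gtrsim\Theta$, so their number is $O(n/\Theta)=O(n^{1/3})$.

\medskip
For each remaining point $a$, let $\eta(a)>\ell$ be the first height at which $v(a+\ii\eta)=2\eta$ (Case II) or $v(a+\ii\eta)=4\Theta$ (Case III). Then $\eta(a)\le2\Theta$. Subdivide the points by case, and by the power of two $T$ with $T\le\eta(a)<2T$. This creates $O(\log n)$ subgroups.

In a given subgroup, choose a maximal $T$-separated subset $a_1,\dots,a_Q$, and put $\omega_k=\omega(a_k+\ii T)$. Then $\im\omega_k\asymp v_*$, where $v_*=T$ in Case II and $v_*=\Theta$ in Case III. Moreover
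\begin{equation}\label{eq:tops}
S(\omega_k)\ge\tfrac12,\qquad|\omega_k|\lesssim\Theta\log n .
\end{equation}
The second bound comes from integrating $|\omega'|\le4\Theta/\eta$ along the vertical segment. By \eqref{eq:cost} and Lemma~\ref{lem:holder} with $\eta=2T$, the subgroup contributes at most a constant times
\begin{equation}\label{eq:subgroup}
Q\,v_*^{5/3}\,\Theta^{-2/3}\,T^{-1/3}.
\end{equation}

\paragraph{Case II: $v_*=T$.}
Separation gives $Q\lesssim\Theta/T$. The real parts of the $\omega_k$ are $T/2$-separated, and their imaginary parts are at least $T$. Thus $\sum_kt|\omega_k-t|^{-2}\lesssim t/T^2$ for every $t>0$. If $t\ge C\Theta\log n$, the same sum is $O(Q/t)=O(\Theta/T^2)$. Summing over $t=\theta_1,\dots,\theta_d$ and using \eqref{eq:tops}, we obtain
\[
QT^2\lesssim n\wedge(d\,\Theta\log n).
\]
The quantity \eqref{eq:subgroup} equals $(QT/\Theta)^{2/3}(QT^2)^{1/3}$, so it is $O(n^{1/3})$. Also $\Theta\lesssim T^2$ by \eqref{eq:cost}, so it is $O(QT^2/\Theta)=O(d\log n)$.

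\paragraph{Case III: $v_*=\Theta$.}
Now \eqref{eq:subgroup} equals $Q\Theta T^{-1/3}$. For $t>0$ we have $t|\omega_k-t|^{-2}\le2|\omega_k|/(\im\omega_k)^2$, and $S(\omega_k)\le n/(\im\omega_k)^2$. Hence \eqref{eq:tops} gives $\Theta\lesssim d\log n$ and $\Theta^2\lesssim n$. Along the vertical segment, $v$ rises from $2\Theta$ to $4\Theta$ at speed $O(1+n/\Theta^2)$, by Lemma~\ref{lem:omega}(a). Therefore $T\gtrsim\Theta^3/n$, and
\[
\Theta T^{-1/3}\lesssim n^{1/3}\wedge(d\log n).
\]
To bound $Q$, use Harnack's inequality:
\[
2\Theta\le\int_\ell^{\eta(a_k)}\re\omega'(a_k+\ii\eta)\,d\eta\lesssim T\log n\cdot\re\omega'(a_k+\ii T).
\]
By Lemma~\ref{lem:omega}(b), the real parts of the $\omega_k$ are thus separated by $c\Theta/\log n$. So \eqref{eq:tops} gives $Q\lesssim\log^2n$.

\medskip
In all cases a subgroup contributes $O((n^{1/3}\wedge d)\log^3n)$, and there are $O(\log^2n)$ subgroups in total.
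\end{proof}

\subsection{Completing the proof}

Let $j_0$ be the smallest index of an edge corner, or $d+1$ if there is none. Put $\bar w_j=w_j\vee w_j'$ and $\gamma_k=\sum_{j\ge j_0}K_{jk}$. For each $k$, set $\widetilde m_k=\sum_jK_{jk}\bar w_j\le m_k+m_k'$. Since $\bar w$ is nonincreasing and $\sum_jK_{jk}=1$, we have $\sum_{j\ge j_0}K_{jk}\bar w_j\le\gamma_k\widetilde m_k$. By Cauchy--Schwarz,
\[
\big(\sqrt{m_k}-\sqrt{m_k'}\big)^2\le\frac{(m_k-m_k')^2}{\widetilde m_k}
\le2\sum_{j<j_0}K_{jk}\frac{(w_j-w_j')^2}{\bar w_j}+2\gamma_k\sum_{j\ge j_0}K_{jk}\bar w_j .
\]
Summing over $k$ gives
\begin{equation}\label{eq:split}
H^2(m,m')\le2\sum_{j<j_0}D_j\bar w_j\log^2\frac{w_j}{w_j'}+2\Big(\max_k\gamma_k\Big)\sum_{j\ge j_0}D_j\bar w_j .
\end{equation}

For the second term, apply Proposition~\ref{prop:local}(a,c) at $j_0$. The corners $j\ge j_0$ lie within $2\ell(x_{j_0})$ of $x_{j_0}$, and $(x_j+d+1)\bar w_j$ is nonincreasing in $j$. So this term is at most a constant times
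\[
\frac B{|\omega|}\cdot\frac{|\omega|^2}n\cdot\frac B{|\omega|}=\frac{B^2}n .
\]

For the first term, consider the corners represented by a point $a\in\mathcal S_\ell$, namely those in $I_a$ whose scale lies in $[\ell,2\ell)$. By Proposition~\ref{prop:local}(a) and Lemma~\ref{lem:omega}(b), their weights $D_j\bar w_j$ sum to $O(\ell\,v(a+\ii\ell)/n)$. By Proposition~\ref{prop:local}(b) and Lemma~\ref{lem:count}, the first term in \eqref{eq:split} is at most a constant times
\[
\sum_\ell\sum_{a\in\mathcal S_\ell}\frac{\ell\,v(a+\ii\ell)}n\cdot\frac{\log^{12}n}{\ell^2}\lesssim\frac{n^{1/3}\wedge d}n\log^{18}n .
\]
This proves Theorem~\ref{thm:stable}. \qed

\section{Proof of the lower bound (Theorem~\ref{thm:lower})}

We use spectra whose nonzero entries are so well separated that the oracle essentially reports them. Let $r$ be the largest even integer not exceeding $d\wedge c_0(n/\log n)^{1/3}$, where $c_0$ is a small absolute constant. Put $\epsilon=1/(10\sqrt{nr})$. For independent uniform signs $\sigma_1,\dots,\sigma_{r/2}$, define
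\[
\alpha_j=\frac{2(2r+1-j)}{r(3r+1)}+(-1)^j\sigma_{\lceil j/2\rceil}\,\epsilon\quad(j\le r),\qquad\alpha_j=0\quad(j>r).
\]
For large $n$, the nonzero entries lie in $[\frac1{2r},\frac2r]$, and consecutive ones differ by at least $\frac1{4r^2}$. By Proposition~\ref{prop:oracle} and Pinsker's inequality, every estimator satisfies
\begin{equation}\label{eq:pinsker}
\Reg(\widetilde\rho)\ge\E\DKL(m^\alpha\|\bar m)\ge\tfrac12\big(\E\|m^\alpha-\bar m\|_1\big)^2 .
\end{equation}
We use the standard fact that $P_\alpha$ is the law of the RSK shape of a word of $n$ independent letters drawn from $\alpha$; see \cite{OW16}.

\paragraph{Step I: the rows are separated.}
Put $y=n/(32r^2)$. We claim that, with probability $1-O(n^{-2})$,
\begin{equation}\label{eq:rows}
|\lambda_j-n\alpha_j|\le y\qquad\text{for all }j\le r .
\end{equation}
Work first with a word of Poisson length, and let $\theta=n\alpha$. By interlacing, $\lambda_j$ is stochastically at most the first row for the alphabet $\{j,\dots,r\}$, and at least the last row for the alphabet $\{1,\dots,j\}$. For either alphabet, let $h$ denote the shifted rows in the corresponding dimension. The function $(1+u)^hh^{\downarrow k}$ has transform $e^{u\theta}((1+u)\theta)^k$, so \eqref{eq:transfer} gives
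\[
\E\sum_l(1+u)^{h_l}=\sum_ae^{u\theta_a}\prod_{b\ne a}\Big(1+\frac{u\theta_a}{\theta_a-\theta_b}\Big).
\]
For $u=\pm1/(100r)$, each product has modulus at most $r^C$. Use the positive sign for the first alphabet and the negative sign for the second. In both cases the largest exponential is $e^{u\theta_j}$. Markov's inequality then bounds each tail probability by
\[
r^{C+1}\exp\big(-|u|y+2u^2n/r\big)\le r^{C+1}e^{-cn/r^3}\le n^{-4},
\]
provided $c_0$ is small. A union bound and conditioning on length $n$ prove the claim.

\paragraph{Step II: the oracle reports the spectrum.}
On the event \eqref{eq:rows}, consecutive rows among the first $r$ differ by at least $n/(8r^2)$. Also $\alpha_{j+1}/\alpha_j\le1-\frac1{8r}$. In the $r\times r$ determinant for $s_\lambda(\alpha)$ in \eqref{eq:classical}, each inversion of a permutation therefore costs a factor of at most $e^{-cn/r^3}\le n^{-5}$. The generating function of inversions at $n^{-5}$ is at most $(1-n^{-5})^{-r}$. So the determinant equals its diagonal term times $1+O(n^{-4})$. The same holds for $\lambda+e_j$ with $j\le r$, and hence $\|p^\alpha-\alpha\|_1=O(n^{-4})$.

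For $j\le r$ we have $\sum_{l\le r,\,l\ne j}|x_j-x_l|^{-1}=o(1)$. By \eqref{eq:K} and the dimension formula,
\[
K_{jj}=1+o(1),\qquad\sum_{k\le r}K_{jk}=1+o(1),\qquad D_j=(1+o(1))\frac{x_j+d+1}{x_j+r+1}\le3 .
\]
The last inequality uses $d\le n^{2/3}\le x_j$. Let $\bar p=\E[p^\alpha\mid\lambda]$. Both $p^\alpha$ and $\bar p$ are supported on $[r]$, so on the event \eqref{eq:rows},
\[
\|m^\alpha-\bar m\|_1\ge\sum_{j\le r}\frac{|p_j^\alpha-\bar p_j|}{D_j}\Big(K_{jj}-\sum_{k\le r,\,k\ne j}K_{jk}\Big)\ge\frac14\|\alpha-\bar p\|_1-O(n^{-4}).
\]

\paragraph{Step III: the spectrum cannot be learned.}
The vector $\bar p$ is a function of the random word. Flipping one sign changes the law of the word by at most $16nr\epsilon^2=0.16$ in KL divergence. Assouad's lemma gives $\E\|\alpha-\bar p\|_1\gtrsim r\epsilon\asymp\sqrt{r/n}$. By Steps I and II and \eqref{eq:pinsker}, $\Reg(\widetilde\rho)\gtrsim r/n$. \qed

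\appendix

\section{The oracle: Proof of Proposition~\ref{prop:oracle}}\label{app:oracle}

Let $P_j$ be the projector onto $V_{\lambda+e_j}$ in $V_\lambda\otimes\C^d$. Put $\bar w_j=\E[w_j^\alpha\mid\lambda]$ and $W=\sum_j\bar w_jP_j$. By Schur's lemma, averaging over the random state gives
\[
\E[\pi_\lambda(\rho)\otimes\rho]=\frac{\E s_\lambda(\alpha)}{\dim V_\lambda}\,W .
\]
Suppose that a measurement outcome in the block $\lambda$ has POVM element proportional to a state $\sigma$ on $V_\lambda$. The posterior mean of $\rho$ is then
\[
\mathsf M(\sigma)=\tr_{V_\lambda}[(\sigma\otimes I)W].
\]

\paragraph{Keyl's measurement.}
For $\sigma=u_\lambda u_\lambda^*$, torus invariance shows that $\mathsf M(\sigma)$ is diagonal. Its $k$th entry is $\sum_j\bar w_j\|P_j(u_\lambda\otimes e_k)\|^2$. Under $\mathrm U(k)$, the vector $u_\lambda$ generates the irreducible representation with highest weight $(\lambda_1,\dots,\lambda_k)$. In its tensor product with $\C^k$, every highest weight vector for $\mathrm U(k)$ is also one for $\mathrm U(d)$. Schur's lemma and the dimension formula therefore give
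\[
\sum_{l\le k}\|P_j(u_\lambda\otimes e_l)\|^2=\mathbf 1\{j\le k\}\prod_{l\le k,\,l\ne j}\Big(1+\frac1{x_j-x_l}\Big).
\]
The right side is the residue of $\prod_{l\le k}(1+\frac1{z-x_l})$ at $x_j$. Taking differences in $k$ shows that $\|P_j(u_\lambda\otimes e_k)\|^2=K_{jk}$. This proves the properties stated after \eqref{eq:K}, and shows that $\mathsf M(u_\lambda u_\lambda^*)=\diag(\bar m)$.

In particular, for a fixed $\rho$, Keyl's outcome satisfies $\E[U^*\rho U\mid\lambda]=\diag(m^\alpha)$. The estimator $U\diag(\widetilde m(\lambda))U^*$ thus has risk
\begin{equation}\label{eq:risk}
\E\Ent(m^\alpha)-\Ent(\alpha)+\E\DKL(m^\alpha\|\widetilde m),
\end{equation}
which is constant on the unitary orbit of $\rho$.

\paragraph{Other measurements.}
We claim that the spectrum of $\mathsf M(\sigma)$ is majorized by $\bar m$ for every $\sigma$. For a matrix $H$, let $T(H)=\tr_{\C^d}[W(I\otimes H)]$. Let $\Pi$ project onto the first $k<d$ coordinates. By covariance and Ky Fan's principle, it suffices to show that $u_\lambda$ is a top eigenvector of $A=T(\Pi)$.

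Let $E_{ab}$ be the action of $e_{ab}$ on $V_\lambda$. The operator $\mathsf C=\sum_{a,b}E_{ab}\otimes e_{ba}$ acts on $V_{\lambda+e_j}$ as the scalar $x_j+1$. The weights $\bar w_j$ are nonincreasing in $j$; for spectra with zero entries this follows by continuity. So $W=f(\mathsf C)$ for a nondecreasing function $f$ on $\mathbb R$. By perturbation we may take $f$ strictly increasing.

Since $W$ commutes with the diagonal action, $[E_{ab},T(H)]=T([e_{ab},H])$. Hence $A$ commutes with $\mathrm U(k)\times\mathrm U(d-k)$, and $[A,E_{ab}]=T(e_{ab})$ for $a\le k<b$. Let $t$ be the top eigenvalue of $A$, and let $\Sigma$ be the projector onto its eigenspace. With $\mathsf C_0=(I\otimes\Pi)\mathsf C(I\otimes\Pi)$,
\[
0\ge\sum_{a\le k<b}\tr\big[\Sigma E_{ba}(A-t)E_{ab}\big]
=\sum_{a\le k<b}\tr\big[\Sigma E_{ba}T(e_{ab})\big]
=\tr\big[(\Sigma\otimes\Pi)(\mathsf C-\mathsf C_0)f(\mathsf C)\big].
\]
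The operator $\mathsf C_0$ commutes with $\Sigma\otimes\Pi$. Choose an orthonormal basis of the range of $\Sigma\otimes\Pi$ consisting of vectors $u$ with $\mathsf C_0u=y_uu$. Then $y_u=\langle u,\mathsf Cu\rangle$, so the last trace equals
\[
\sum_u\big\langle u,(\mathsf C-y_u)(f(\mathsf C)-f(y_u))u\big\rangle .
\]
Every term is nonnegative, so every term vanishes and $\mathsf Cu=y_uu$. This means that $E_{ab}\Sigma=0$ for all $a\le k<b$. The top eigenspace is invariant under $\mathrm U(k)\times\mathrm U(d-k)$, so it contains a highest weight vector for that group. This vector is annihilated by all raising operators, and is therefore a multiple of $u_\lambda$. The claim follows.

Finally, consider an arbitrary estimator. Since $\rho^{\otimes n}$ is block diagonal, we may assume that the estimator first measures $\lambda$ and then applies a POVM on $V_\lambda$. By Klein's inequality and the claim, each outcome satisfies
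\[
-\tr[\mathsf M(\sigma)\log\widetilde\rho]\ge-\tr[\mathsf M(\sigma)\log\mathsf M(\sigma)]\ge\Ent(\bar m).
\]
So the average risk is at least $\E[\Ent(\bar m)-\Ent(\alpha)]$, and by \eqref{eq:risk} the choice $\widetilde m=\bar m$ attains this value. Taking the prior to be a point mass gives $r_n^\star(\rho)=\E\Ent(m^\alpha)-\Ent(\alpha)$. The second assertion of the proposition now follows from \eqref{eq:risk}. \qed

\end{document}
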